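# Critical Behaviour and Connection Problem for $PVI_\mu$: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Guzzetti's theorems on the Painlevé VI equation of three-dimensional Frobenius manifolds: the critical behaviour in spiral domains, its parametrization by monodromy data, and the elliptic representation. One change of variable turns the local problem into a contraction on power series. The monodromy data are three Wronskians, holomorphic in the parameters, so it suffices to compute them for a purely imaginary exponent and real $x$. A single formula then covers the generic, special and resonant cases.

## 1. Introduction

Semisimple Frobenius manifolds of dimension three are governed [Du] by the equation $PVI_\mu$:

$$y''=\frac12\Big[\frac1y+\frac1{y-1}+\frac1{y-x}\Big]y'^2-\Big[\frac1x+\frac1{x-1}+\frac1{y-x}\Big]y'+\frac{y(y-1)(y-x)}{2x^2(x-1)^2}\Big[(2\mu-1)^2+\frac{x(x-1)}{(y-x)^2}\Big].$$

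Throughout, $\mu\neq0$ is any complex number. Each branch of a solution has a triple of monodromy data satisfying

$$x_0^2+x_1^2+x_\infty^2-x_0x_1x_\infty=4\sin^2\pi\mu. \tag{1}$$

The problem is to find the behaviour of the branch at $x=0,1,\infty$ from its triple.

Jimbo [J] solved this for the generic Painlevé VI equation. Dubrovin and Mazzocco [DM] treated $PVI_\mu$ with $2\mu\notin\mathbf Z$ and exponent $0\le\Re\sigma<1$. Guzzetti [G, Ch. 5, Theorems 1 and 2] removed both restrictions. His proof, kept in [G1], is the only one we know at that strength. It extends the matrix iteration of [SMJ] and Jimbo's limiting procedure to spiral paths, and then computes hypergeometric connection matrices case by case.

There are two later routes to Jimbo's formula. The Riemann–Hilbert analysis of [ILP] assumes non-resonant local exponents, which excludes $PVI_\mu$. The route of [X, TX, WXX] passes through an irregular $3\times3$ system and concerns generic solutions. Neither covers $\Re\sigma=1$, the case needed for the quantum cohomology of $\mathbf{CP}^2$.

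**• Results**

**i)** The substitution $y=x\cosh^2u/(1+x\sinh^2u)$ reduces $PVI_\mu$ to a pair of equations that are solved by a convergent series in two variables. This gives the critical behaviour on all the spiral domains at once (Theorem 1).

**ii)** We compute the triple of these solutions and invert the formula (Theorem 2). The computation uses one Gronwall estimate on a real interval, one hypergeometric expansion and the identity theorem. It needs no connection matrices, no integration along spirals and no distinction of cases. It also shows that one assertion of [G] requires an exception (Remark 2).

**iii)** The elliptic representation [G, Theorem 3], which has a separate proof in [G], follows from i) by one integration.

Several ideas are borrowed.

- The two limiting hypergeometric systems are Jimbo's.
- Convergent expansions in spiral domains, and substitutions of hyperbolic type, go back to Shimomura, Kimura and Takano [S, K, T]; see also [S1].
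- Describing the monodromy by pairings of vectors is familiar from [Du, DM, B], and Lemma 1 is the usual Liouville argument.
- Treating a bounded (skew-Hermitian) case first is a feature of Xu's work [X].

Our contribution is the explicit parametrization in Lemma 2, and its use to continue the Wronskians from imaginary $\sigma$ to all $\sigma$.

Section 2 fixes the monodromy data. Sections 3–5 state the theorems, Section 6 treats $x=1,\infty$, and Sections 7–9 contain the proofs.

## 2. Branches and their Monodromy Data – Known Facts

For column vectors $v,w\in\mathbf C^2$ put $\langle v,w\rangle=v^1w^2-v^2w^1$ and

$$N(v):=v\,\langle v,\cdot\,\rangle=\begin{pmatrix}-v^1v^2&(v^1)^2\\-(v^2)^2&v^1v^2\end{pmatrix}.$$

Every nilpotent $2\times2$ matrix is $N(v)$, with $v$ unique up to sign. For $g\in SL_2$ we have $N(gv)=gN(v)g^{-1}$. Consider the Fuchsian system

$$\frac{d\varphi}{dz}=A(z)\varphi,\qquad A(z)=\frac{A_0}{z}+\frac{A_x}{z-x}+\frac{A_1}{z-1},\qquad A_j=N(v_j), \tag{2}$$

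and the Schlesinger equations

$$A_0'=\frac{[A_x,A_0]}{x},\qquad A_1'=\frac{[A_x,A_1]}{x-1},\qquad A_0+A_x+A_1=\operatorname{diag}(-\mu,\mu). \tag{3}$$

Besides classical formulae for special functions, we quote only the following two facts.

**(A)** [JM, Appendix C], [DM]. For a solution of (3) with $A_{12}\not\equiv0$, the zero $z=y(x)$ of $A_{12}(z)$ either solves $PVI_\mu$ or is one of the *singular solutions* $y\equiv0,1,x,\infty$. Every non-singular solution arises from a solution of (3), unique up to constant diagonal conjugation.

**(B)** [JMU], [Mi]. Solutions of (3) are meromorphic on the universal covering of $\mathbf C\setminus\{0,1\}$, and the monodromy of (2) does not depend on $x$.

Near $z=j$, system (2) has a fundamental matrix $H(z)(z-j)^{A_j}$, with $H$ holomorphic and $H(j)=I$. Hence $\varphi_j:=Hv_j$ is the unique solution holomorphic at $j$ with $\varphi_j(j)=v_j$. The Wronskian of two solutions does not depend on $z$, and we write $\{\varphi,\psi\}:=2\pi i\langle\varphi,\psi\rangle$. Since $e^{2\pi iA_j}=I+2\pi iA_j$, a counter-clockwise turn around $j$ acts by

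$$T_j\varphi=\varphi+\{\varphi_j,\varphi\}\varphi_j. \tag{4}$$

For $0<x<1$, continue the $\varphi_j$ to the upper half-plane and define

$$x_0=\{\varphi_x,\varphi_0\},\qquad x_1=\{\varphi_1,\varphi_x\},\qquad x_\infty=\{\varphi_0,\varphi_1\}. \tag{5}$$

For other $x$ in the universal covering, deform the paths of continuation continuously. The numbers (5) depend holomorphically on $x$ and on the $v_j$.

By (4), the traces of $T_xT_0$, $T_1T_x$, $T_1T_0$ are $2-x_0^2$, $2-x_1^2$, $2-x_\infty^2$. So by (B) the triple is constant along solutions of (3). The monodromy at infinity $T_\infty=T_1T_xT_0$ has trace $2\cos2\pi\mu$, which is relation (1). Thus (5) is the triple of [DM, G].

Replacing one $v_j$ by $-v_j$ changes two signs in the triple, and such triples are *equivalent*. A triple is *admissible* if at most one entry is zero.

**Lemma 1.** *Two solutions of (3) with equivalent admissible triples and $x_0\ne\pm2$ define the same $y(x)$.*

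*Proof.* Fix $x$, call the two systems $A$ and $\tilde A$, and choose signs so that their triples are equal. Two of the $\tilde\varphi_j$ form a basis, and the third is determined by its Wronskians with them. So $\tilde\varphi_j\mapsto\varphi_j$ defines an isomorphism of the solution spaces, and by (4) it commutes with the monodromy. It is therefore multiplication by a single-valued matrix $M(z)$. Near each finite pole $M=O(\log^2|z-j|)$, so $M$ is entire.

If $T_\infty=\pm I$, then $T_xT_0=\pm T_1^{-1}$ and $T_1T_x=\pm T_0^{-1}$. This gives $x_0=x_1=0$ or $x_0=\pm2$, both excluded. So the eigenspaces of $T_\infty$ are lines.

Choose $\nu=\pm\mu$ with $\Re\nu\ge0$. At infinity all solutions are $O(z^\nu\log z)$ for bounded $\arg z$. Each system has a Frobenius solution of order $z^{-\nu}$, which spans the eigenline for $e^{-2\pi i\nu}$. Hence these two solutions correspond under $M$, up to a constant. Complete them to corresponding bases $(\psi,\chi)$ and $(\tilde\psi,\tilde\chi)$. Then

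$$M=(\psi,\chi)(\tilde\psi,\tilde\chi)^{-1}=O(\log z),$$

since every term contains one factor of order $z^{-\nu}$. Thus $M$ is constant and $A=M\tilde AM^{-1}$. It commutes with $\operatorname{diag}(-\mu,\mu)$, so it is diagonal and $y=\tilde y$. $\Box$

We denote this branch by $y(x;x_0,x_1,x_\infty)$.

## 3. Behaviour at $x=0$ – Theorem 1

Here $x$ lies in the universal covering of the punctured unit disc, with $\arg x=0$ on $(0,1)$. Let

$$\mathcal S:=\mathbf C\setminus\big((-\infty,-1]\cup[1,+\infty)\big).$$

For $\sigma\in\mathcal S$ and $\kappa\ne0$ put

$$p=\kappa\,x^{(1-\sigma)/2},\qquad q=\kappa^{-1}x^{(1+\sigma)/2},\qquad\text{so that } pq=x.$$

A series in $p,q$ is *even* if all its monomials have even total degree.

**Theorem 1.** *Let $\sigma\in\mathcal S$. There are $r>0$ and an even series $w(p,q)$ without constant term, convergent for $|p|,|q|\le r$ and with coefficients rational in $\sigma$, such that for every $\kappa\neq0$*

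$$y(x;\sigma,\kappa):=\frac{x\cosh^2u}{1+x\sinh^2u},\qquad u=\frac\sigma2\log x-\log\kappa+w(p,q), \tag{6}$$

*solves $PVI_\mu$ in $\mathcal D=\{x:\ |p|,|q|<r\}$. Moreover*

$$y=\tfrac14(p+q)^2+O\big((|p|^2+|q|^2)^2\big). \tag{7}$$

*In particular, let $\sigma\notin(-\infty,0)\cup[1,+\infty)$, $a\ne0$, $\theta_1,\theta_2\in\mathbf R$ and $0<\tilde\sigma<1$.*

*a) If $\sigma\neq0$, take $\kappa^2=4a$. For small $\epsilon$, the set*

$$D=\big\{|x|<\epsilon,\ \ e^{-\theta_1\Im\sigma}|x|^{\tilde\sigma}\le|x^\sigma|\le e^{-\theta_2\Im\sigma}\big\}$$

*lies in $\mathcal D$, and uniformly in $D$*

$$y=a\,x^{1-\sigma}\Big[\Big(1+\frac{x^\sigma}{4a}\Big)^2+O(|x|^{1-\tilde\sigma})\Big]. \tag{8}$$

*b) If $\sigma=0$, take $(\kappa+\kappa^{-1})^2=4a$. Then $y=ax(1+O(x))$.*

Along a path $|x^\sigma|=C|x|^\Sigma$ with $0<\Sigma\le\tilde\sigma$, formula (8) gives $y=ax^{1-\sigma}(1+O(|x|^\delta))$ with $\delta=\min(\Sigma,1-\tilde\sigma)$. For $\Sigma=0$ it gives the oscillating amplitude of [G]. On the path $|x^\sigma|=4|a|$ that amplitude has zeros, and the error is to be read additively, as in (8).

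The solution (6) is singular only when $\sigma=0$ and $\kappa^4=1$. In particular $\sigma=0$, $a=1$ gives $y\equiv x$, as does the construction in [G].

## 4. From a Branch to its Triple and Back – Theorem 2

The function

$$G(\sigma)=\frac{4^\sigma\,\Gamma\big(\frac{1+\sigma}2\big)^2}{2\,\Gamma\big(\mu+\frac\sigma2\big)\,\Gamma\big(1-\mu+\frac\sigma2\big)}$$

is holomorphic on $\mathcal S$. The reflection formula for $\Gamma$ gives

$$4\cos^2\tfrac{\pi\sigma}2\;G(\sigma)G(-\sigma)=\sin^2\pi\mu-\sin^2\tfrac{\pi\sigma}2. \tag{9}$$

**Theorem 2.** *a) For all $\sigma\in\mathcal S$ and $\kappa\ne0$, the triple of $y(x;\sigma,\kappa)$ is*

$$x_0=2\sin\tfrac{\pi\sigma}2,\qquad x_1=i(P-Q),\qquad x_\infty=e^{i\pi\sigma/2}P+e^{-i\pi\sigma/2}Q, \tag{10}$$

*where*

$$P=2G(-\sigma)\,\kappa,\qquad Q=2G(\sigma)/\kappa. \tag{11}$$

*b) Conversely, let an admissible triple satisfy (1) and $x_0\neq\pm2$. Choose $\sigma\in\mathcal S$ with $2\sin\frac{\pi\sigma}2=x_0$, and put*

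$$P=\frac{x_\infty-ix_1e^{-i\pi\sigma/2}}{2\cos\frac{\pi\sigma}2},\qquad Q=\frac{x_\infty+ix_1e^{i\pi\sigma/2}}{2\cos\frac{\pi\sigma}2}. \tag{12}$$

*Then (10)–(11) hold for some $\kappa$ if and only if*

$$P\,G(-\sigma)\ne0\quad\text{or}\quad Q\,G(\sigma)\ne0. \tag{13}$$

*In that case $y(x;x_0,x_1,x_\infty)=y(x;\sigma,\kappa)$, with $\kappa=P/(2G(-\sigma))$ or $\kappa=2G(\sigma)/Q$ respectively.*

*If $x_0^2\ne4\sin^2\pi\mu$, condition (13) holds for every choice of $\sigma$. If $x_0^2=4\sin^2\pi\mu$ and $\mu\notin\mathbf R$, it holds after a suitable multiple of $4$ is added to $\sigma$.*

A change of two signs replaces $\sigma$ by $-\sigma$ and preserves (13). So $\sigma$ can be taken outside $(-1,0)$, as in [G].

*Remark 1.* This contains all the formulae of [G, Theorem 2].

- With $\kappa=2\sqrt a$, identity (9) reads $4G(-\sigma)=1/(fG(\sigma))$ in the notation of [G]. This gives cases i) and I), including resonant $\mu$.
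- The four cases iii), and the four cases III), are those in which $G(\sigma)$ or $G(-\sigma)$ vanishes.
- For $\sigma=0$ we have $G(0)=\frac12\sin\pi\mu$, so $x_\infty^2=4a\sin^2\pi\mu$ and $x_1^2=4(1-a)\sin^2\pi\mu$. These are cases ii) and II), as derived in the proof in [G].

*Remark 2.* It is asserted in [G] that case III) always provides an allowed $\sigma$. For real $\mu$ this is false, so (13) cannot be dropped.

Take $\mu=\frac14$ and the triple $(\sqrt2,\,1,\,e^{-i\pi/4})$, which satisfies (1) and has $x_\infty^2=-ix_1^2$. The only possible exponents in $\mathcal S$ are $\sigma=\pm\frac12$. Since $G(-\frac12)=0$, formula (10) gives $x_\infty^2=+ix_1^2$ for both of them and for every $\kappa$. The formulae of [G] agree: for this triple they give only real $\sigma$ with $|\sigma|\ge\frac32$. Guzzetti's later tables [G2] assign such data to a different family, with $y(0)\ne0$. We do not treat that family.

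## 5. Elliptic Form – Theorem 3

Let $F(x)=F(\frac12,\frac12;1;x)$. The standard half-periods for the modulus $k^2=x$ are

$$\omega_1=K=\frac\pi2F,\qquad \omega_2=iK'=-\frac i2\Big(F\log\frac x{16}+\tilde F\Big),$$

where $\tilde F$ is a power series in $x$ with rational coefficients and $\tilde F(0)=0$.

**Theorem 3.** *Let $\nu_1\in\mathbf C$ and $\nu_2\notin(-\infty,0]\cup[2,+\infty)$, and put*

$$X=e^{i\pi\nu_1}(x/16)^{\nu_2},\qquad Y=e^{-i\pi\nu_1}(x/16)^{2-\nu_2}.$$

*For $|x|,|X|,|Y|$ small enough, $PVI_\mu$ has the solution*

$$y=\wp(\nu_1\omega_1+\nu_2\omega_2+v;\ \omega_1,\omega_2)+\frac{1+x}3,$$

$$v=\sum_{n\ge1}a_nx^n+\sum_{n\ge0,\,m\ge1}x^n\big(b_{nm}Y^m+c_{nm}X^m\big).$$

*The series converges, its coefficients are rational in $\nu_2$, and $|v|\le M(\nu_2)(|x|+|X|+|Y|)$. This solution is $y(x;\sigma,\kappa)$ with $\sigma=1-\nu_2$ and $\kappa^2=-16^\sigma e^{i\pi\nu_1}$.*

## 6. The Points $x=1$ and $x=\infty$ (Connection Problem)

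The two symmetries below are known [DM]. We derive their action on the triple from (4), which also fixes the branches.

**a)** The substitution $z\mapsto1-z$ turns a solution of (3) into another one, with $\hat y(1-x)=1-y(x)$. It reverses the order of the poles and exchanges the two half-planes. On the interval $(x,1)$, continuing through the lower half-plane leaves $\varphi_x,\varphi_1$ unchanged and replaces $\varphi_0$ by $T_x\varphi_0=\varphi_0+x_0\varphi_x$. Applying (5) to the ordered set $(\varphi_1,\varphi_x,T_x\varphi_0)$ gives $(-x_1,-x_0,x_0x_1-x_\infty)$. Therefore

$$y(x;x_0,x_1,x_\infty)=1-y(1-x;\ x_1,\ x_0,\ x_0x_1-x_\infty).$$

**b)** Move $x$ from $(0,1)$ to $(1,\infty)$ through the lower half-plane. The substitution $z\mapsto z/x$, followed by conjugation with $x^{\operatorname{diag}(\mu,-\mu)}$, gives a solution of (3) with $\hat y(1/x)=y(x)/x$. The path attached to $z=x$ now passes below $1$. Replacing it by the direct upward path changes $\varphi_x$ to $T_1\varphi_x=\varphi_x+x_1\varphi_1$. Applying (5) to $(\varphi_0,\varphi_1,T_1\varphi_x)$ gives $(-x_\infty,-x_1,x_1x_\infty-x_0)$. Therefore

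$$y(x;x_0,x_1,x_\infty)=x\;y(1/x;\ x_\infty,\ -x_1,\ x_0-x_1x_\infty).$$

Both new triples are admissible if the original one is. When all $x_i\ne\pm2$, apply Theorem 2 b) to them. Subject to (13), it gives

$$y=1-y(1-x;\sigma^{(1)},\kappa^{(1)})\ \text{ near }1,\qquad y=x\,y(1/x;\sigma^{(\infty)},\kappa^{(\infty)})\ \text{ near }\infty.$$

All three pairs of parameters are now explicit functions of one triple, which solves the connection problem.

## 7. Proof of Theorem 1

For two unknown functions $u(x)$, $s(x)$ write

$$c=\cosh u,\qquad h=\sinh u,\qquad m=\mu c+sh,\qquad n=\mu h+sc.$$

Then $cn-hm=s$, $cm-hn=\mu$ and $n^2-m^2=s^2-\mu^2$. Consider the equations

$$u'=\frac sx+\frac{nc}{1-x},\qquad s'=-\frac{mn}{1-x}, \tag{14}$$

whose Hamiltonian is $\frac{s^2}{2x}+\frac{n^2}{2(1-x)}$.

**Lemma 2.** *Let $(u,s)$ solve (14), and put*

$$v_0=\binom cm,\qquad v_x=i\binom hn,\qquad v_1=i\binom10. \tag{15}$$

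*Then the matrices $A_j=N(v_j)$ are conjugate, by a lower triangular $g(x)\in SL_2$, to a solution of (3). That solution has $y=xc^2/(1+xh^2)$, and its triple may be computed from (15).*

*Proof.* From (14) we get

$$m'=nu'+hs'=\frac{sn}x+\frac{sn}{1-x},\qquad n'=mu'+cs'=\frac{sm}x.$$

Also $\langle v_0,v_x\rangle=is$ and $\langle v_x,v_1\rangle=n$. Put $B=\frac n{1-x}\begin{pmatrix}h&0\\n&-h\end{pmatrix}$. Then

$$\begin{aligned}
v_0'&=\frac sx\binom hn+\frac n{1-x}\binom{hc}s=\Big(\frac{A_x}x+B\Big)v_0,\\
v_x'&=\frac{is}x\binom cm+\frac{in}{1-x}\binom{1+h^2}0=\Big(\frac{A_0}x+\frac{A_1}{x-1}+B\Big)v_x,\\
v_1'&=0=\Big(\frac{A_x}{x-1}+B\Big)v_1.
\end{aligned}$$

If $v'=Cv$ with $C$ traceless, then $N(v)'=[C,N(v)]$. So if $g'=Bg$, the matrices $g^{-1}A_jg$ satisfy the differential equations in (3) and have constant sum. Now

$$A_0+A_x=\begin{pmatrix}-\mu&1\\s^2-\mu^2&\mu\end{pmatrix},\qquad A_1=\begin{pmatrix}0&-1\\0&0\end{pmatrix}. \tag{16}$$

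Thus $\sum A_j$ is lower triangular with diagonal $(-\mu,\mu)$. Since $\mu\ne0$, we can choose a lower triangular initial value of $g$ in $SL_2$ that diagonalizes it. Then $g$ stays lower triangular with determinant $1$. It therefore changes neither the Wronskians nor the zero of

$$A_{12}(z)=\frac{c^2}z-\frac{h^2}{z-x}-\frac1{z-1}=\frac{xc^2-(1+xh^2)z}{z(z-x)(z-1)}.\qquad\Box$$

**Lemma 3.** *For $\sigma\in\mathcal S$, system (14) has a solution*

$$u=\tfrac\sigma2\log x-\log\kappa+w(p,q),\qquad s=\tfrac\sigma2+t(p,q),$$

*where $w,t$ are even series without constant term, convergent for $|p|,|q|\le r$, with coefficients rational in $\sigma$. On any open set $U$ with compact closure in $\mathcal S$, one $r$ suffices and $w,t$ are holomorphic in $(\sigma,p,q)$.*

*Proof.* On functions of $(p,q)$, the operator $x\,d/dx$ acts as

$$E=\tfrac{1-\sigma}2\,p\,\partial_p+\tfrac{1+\sigma}2\,q\,\partial_q.$$

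So (14) becomes

$$Ew=t+\Phi,\qquad Et=\Psi,\qquad\text{with }\ \Phi=\frac{x\,nc}{1-x},\quad\Psi=-\frac{x\,mn}{1-x}.$$

We have $\sqrt x\,e^u=qe^w$ and $\sqrt x\,e^{-u}=pe^{-w}$. Hence $(1-pq)\Phi$ and $(1-pq)\Psi$ are quadratic forms in $(p,q)$, with coefficients entire in $w$ and polynomial in $s$.

Give even series the Banach algebra norm $\|\sum c_{kl}p^kq^l\|=\sum|c_{kl}|r^{k+l}$. The operator $E$ multiplies $p^kq^l$ by $(k+l)/2$ times a point of the segment $[1-\sigma,1+\sigma]$. This segment has distance $d>0$ from $0$, exactly because $\sigma\in\mathcal S$. So $\|E^{-1}\|\le1/d$ on even series without constant term.

For $\|w\|,\|t\|\le1$, the norms and the Lipschitz constants of $\Phi$ and $\Psi$ are $O(r^2)$. Therefore

$$(w,t)\mapsto\big(E^{-1}\Phi+E^{-2}\Psi,\ E^{-1}\Psi\big)$$

is a contraction of this ball for small $r$, uniformly for $\sigma\in U$. Its fixed point solves the equations.

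The iterates starting from $(0,0)$ are holomorphic in $\sigma$ and converge uniformly. Each step fixes the terms of one more even degree. So the coefficients are rational in $\sigma$ and independent of $r$. $\Box$

*End of the proof.* Shrink $r<1$ so that $|xh^2|<1$ in $\mathcal D$. By Lemmas 2 and 3 and fact (A), the function (6) is a solution.

It is never $1$ or $\infty$. If it is identically $0$ or $x$, then $\cosh u$ or $\sinh u$ vanishes identically, which forces $\sigma=0$ and $\kappa^4=1$. Conversely, for those values $\Phi=\Psi=0$ at $w=t=0$, so the iteration gives $u=-\log\kappa$.

Formula (7) follows from

$$2\sqrt x\,c=qe^w+pe^{-w},\qquad 2\sqrt x\,h=qe^w-pe^{-w},\qquad w=O(|p|^2+|q|^2).$$

In $D$, the ratio $q/p=x^\sigma/(4a)$ is bounded and $p^2=4ax^{1-\sigma}=O(|x|^{1-\tilde\sigma})$. So $D\subset\mathcal D$ for small $\epsilon$, and (7) gives (8). For $\sigma=0$, formula (7) reads $y=\frac14(\kappa+\kappa^{-1})^2x+O(x^2)$. $\Box$

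## 8. Proof of Theorem 2

**Lemma 4.** *Formulae (10)–(11) hold when $\sigma$ is purely imaginary and non-zero.*

*Proof.* Put $\lambda=\sigma/2$. For real $x\to0^+$ we have $|p|^2,|q|^2=O(x)$, so $w,t=O(x)$. The triple is constant, so we may compute it along the sequence $x\to0^+$ on which $x^\lambda=1$.

Along this sequence $e^u\to\kappa^{-1}$, and by (16)

$$A_0+A_x=L+O(x),\qquad L=\begin{pmatrix}-\mu&1\\\lambda^2-\mu^2&\mu\end{pmatrix}.$$

The vectors $\ell_\pm=\binom1{\mu\pm\lambda}$ satisfy $L\ell_\pm=\pm\lambda\ell_\pm$ and $\langle\ell_+,\ell_-\rangle=-2\lambda$. The vectors (15) converge, and their limits satisfy

$$v_0^*-iv_x^*=\kappa^{-1}\ell_+,\qquad v_0^*+iv_x^*=\kappa\,\ell_-. \tag{17}$$

The matrices $z^{\pm L}$ have determinant $1$ and are bounded for $z>0$. On our sequence $x^L=I$.

We use one special function,

$$f_\nu(z)=z^\lambda F(\lambda+\nu,\lambda+1-\nu;1;1-z).$$

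Gauss's connection formula [DLMF, §15.8] gives, as $z\to0$ with $|\arg z|\le\pi$,

$$f_\nu(z)=C_\nu(-\lambda)z^\lambda+C_\nu(\lambda)z^{-\lambda}+O(z),\qquad C_\nu(\lambda)=\frac{\Gamma(2\lambda)}{\Gamma(\lambda+\nu)\Gamma(\lambda+1-\nu)}. \tag{18}$$

*Outer limit.* By continuous dependence on the coefficients, $\varphi_1$ converges on $(0,1]$ to the solution $\varphi_1^*$ of

$$\varphi'=\Big(\frac Lz+\frac{A_1}{z-1}\Big)\varphi$$

that is holomorphic at $1$ with value $v_1$. With $\vartheta=z\,d/dz$, its components satisfy

$$(1-z)(\vartheta+\mu)\varphi^1=\varphi^2,\qquad(\vartheta-\mu)\varphi^2=(\lambda^2-\mu^2)\varphi^1.$$

Eliminating $\varphi^2$ gives $(\vartheta^2-\lambda^2)\varphi^1=z(\vartheta+\mu)(\vartheta+1-\mu)\varphi^1$. Hence $\varphi^1=if_\mu$.

The residue $L$ is non-resonant, so $z^{-L}\varphi_1^*(z)$ has a limit $b_1$ as $z\to0^+$. We read it off from the first component and (18):

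$$b_1=iC_\mu(-\lambda)\,\ell_++iC_\mu(\lambda)\,\ell_-.$$

*Inner limit.* In the variable $\zeta=z/x$, the solutions $\varphi_0,\varphi_x$ converge to the corresponding solutions $\varphi_0^*,\varphi_x^*$ of

$$\frac{d\varphi}{d\zeta}=\Big(\frac{N(v_0^*)}\zeta+\frac{N(v_x^*)}{\zeta-1}\Big)\varphi.$$

Write $\varphi=\alpha v_0^*+\beta v_x^*$. Since $\langle v_0^*,v_x^*\rangle=i\lambda$, the system is

$$\zeta\alpha'=i\lambda\beta,\qquad(\zeta-1)\beta'=-i\lambda\alpha.$$

Hence $(\zeta-1)(\zeta\alpha')'=\lambda^2\alpha$, and $\beta$ satisfies the same equation in the variable $1-\zeta$. By Pfaff's transformation,

$$\alpha=F(\lambda,-\lambda;1;\zeta)=f_0\Big(\frac1{1-\zeta}\Big)\ \text{ for }\varphi_0^*,\qquad \beta=F(\lambda,-\lambda;1;1-\zeta)=f_0\Big(\frac1\zeta\Big)\ \text{ for }\varphi_x^*.$$

Continuation through the upper half-plane gives $1-\zeta=e^{-i\pi}(\zeta-1)$ for $\zeta>1$. By (17) and (18), the limits of $\zeta^{-L}\varphi_j^*(\zeta)$ as $\zeta\to+\infty$ are

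$$\begin{aligned}
b_0&=e^{-i\pi\lambda}C_0(\lambda)\,\kappa^{-1}\ell_++e^{i\pi\lambda}C_0(-\lambda)\,\kappa\,\ell_-,\\
b_x&=iC_0(\lambda)\,\kappa^{-1}\ell_+-iC_0(-\lambda)\,\kappa\,\ell_-.
\end{aligned}$$

*The interval in between.* Let $R\ge2$. For $Rx\le z\le1/R$,

$$A(z)-\frac Lz=\frac{A_0+A_x-L}z+\frac{A_1}{z-1}+\frac{xA_x}{z(z-x)}=O\Big(1+\frac x{z^2}\Big).$$

The integral of the right side over this interval is $O(1/R)$, uniformly in $x$. Since $z^{\pm L}$ is bounded, Gronwall's inequality shows that $z^{-L}\varphi(z)$ changes across the interval by a factor $I+O(1/R)$. Using $x^L=I$, we obtain for $j=0,x$

$$\langle\varphi_j,\varphi_1\rangle=\Big\langle\big(I+O(1/R)\big)R^{-L}\varphi_j(Rx),\ R^L\varphi_1(1/R)\Big\rangle.$$

Let $x\to0$ and then $R\to\infty$. This gives $\langle\varphi_j,\varphi_1\rangle=\langle b_j,b_1\rangle$. The inner limit alone gives $\langle\varphi_x,\varphi_0\rangle=\langle b_x,b_0\rangle$.

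The duplication and reflection formulae give

$$2\pi\lambda\,C_0(\pm\lambda)C_\mu(\pm\lambda)=\pm G(\pm\sigma),\qquad4\pi\lambda\,C_0(\lambda)C_0(-\lambda)=\tan\pi\lambda.$$

Together with $\langle\ell_+,\ell_-\rangle=-2\lambda$, they yield

$$\begin{aligned}
x_0&=2\pi i\langle b_x,b_0\rangle=2\sin\pi\lambda,\\
x_1&=2\pi i\langle b_1,b_x\rangle=2i\big(G(-\sigma)\kappa-G(\sigma)/\kappa\big),\\
x_\infty&=2\pi i\langle b_0,b_1\rangle=2\big(e^{i\pi\lambda}G(-\sigma)\kappa+e^{-i\pi\lambda}G(\sigma)/\kappa\big).\qquad\Box
\end{aligned}$$

*Proof of a).* Choose a connected open set $U$, with compact closure in $\mathcal S$, that contains the given exponent and meets the imaginary axis. Take $r$ from Lemma 3.

The variables $(\sigma,\log p,\log q)$ are holomorphic coordinates equivalent to $(\sigma,\log\kappa,\log x)$. In the former, the set

$$\{\sigma\in U,\ |p|<r,\ |q|<r\}$$

is the product of $U$ and two half-planes, so it is connected. On it the vectors (15), and hence the Wronskians (5), are holomorphic. So are the right sides of (10).

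By Lemma 4, the two sides agree on a non-empty open part of $\{\sigma\in i\mathbf R,\ \log\kappa\in\mathbf R,\ \log x\in\mathbf R\}$. By the identity theorem they agree everywhere.

*Proof of b).* Since $x_0\neq\pm2$, no solution of $2\sin\frac{\pi\sigma}2=x_0$ is an odd integer. A solution with $|\Re\sigma|\le1$ therefore lies in $\mathcal S$.

Formulae (12) solve the last two equations of (10) for $P$ and $Q$. Admissibility gives $(P,Q)\ne(0,0)$. Moreover

$$4\cos^2\tfrac{\pi\sigma}2\;PQ=x_1^2+x_\infty^2-x_0x_1x_\infty=4\sin^2\pi\mu-x_0^2,$$

so (9) gives

$$PQ=4G(\sigma)G(-\sigma).$$

Hence, under (13), the stated $\kappa$ satisfies both equations (11). Conversely, (11) together with $(P,Q)\neq(0,0)$ implies (13). Part a) and Lemma 1 then identify the branch.

If $x_0^2\ne4\sin^2\pi\mu$, the four numbers $P$, $Q$, $G(\sigma)$, $G(-\sigma)$ are all non-zero, so (13) holds.

If $x_0^2=4\sin^2\pi\mu$ and $\mu\notin\mathbf R$, then $\sigma\in\pm2\mu+2\mathbf Z$ is not real, so $\sigma+4\mathbf Z\subset\mathcal S$. These shifts do not change $P$ or $Q$. We have $G(\sigma)\ne0$ when $\Re\sigma$ is large and positive, and $G(-\sigma)\ne0$ when it is large and negative. One of the two choices gives (13). $\Box$

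## 9. Proof of Theorem 3

Put $\sigma=1-\nu_2\in\mathcal S$ and $2\log\kappa=i\pi(\nu_1-1)+\sigma\log16$. Then $p^2=-16X$ and $q^2=-16Y$. With $u$ as in (6), set

$$Z=i\int_0^u\frac{d\tau}{\sqrt{1+x\sinh^2\tau}}.$$

The Jacobi amplitude of $Z$ is $iu$, so $\operatorname{cn}Z=\cosh u$ and $\operatorname{dn}^2Z=1+x\sinh^2u$. By [DLMF, §§22.4, 23.6],

$$y=x\,\frac{\operatorname{cn}^2Z}{\operatorname{dn}^2Z}=\frac1{\operatorname{sn}^2(Z+\omega_1+\omega_2)}=\wp(Z+\omega_1+\omega_2)+\frac{1+x}3.$$

Along the segment from $0$ to $u$, both $\sqrt x\,e^{\pm\tau}$ stay small. Expanding the integrand in these two variables gives

$$(1+x\sinh^2\tau)^{-1/2}=F(x)+\sum_{j\ge1}\beta_j(x)\,x^j\cosh2j\tau,$$

where the $\beta_j$ are power series with rational coefficients. The first term is $F(x)$ because it is the mean value of $(1-x\sin^2\phi)^{-1/2}$.

Integrate term by term and use $2x^j\sinh2ju=q^{2j}e^{2jw}-p^{2j}e^{-2jw}$. We get $Z=i(Fu+S)$, where $S(p,q)$ is a convergent even series without constant term and with coefficients rational in $\sigma$. Substituting $u$ and $\log\kappa$ gives

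$$Z+\omega_1+\omega_2=\nu_1\omega_1+\nu_2\omega_2+v,\qquad v=i\Big(Fw+S-\frac\sigma2\tilde F\Big).$$

So $v$ is an even series of the same kind. Every even monomial in $p,q$ is $x^np^{2m}$ or $x^nq^{2m}$. This gives the stated expansion, and the bound on $v$ follows because there is no constant term. $\Box$
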